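\documentclass{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\gauss}[2]{\left[\begin{smallmatrix}{#1}\\{#2}\end{smallmatrix}\right]}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Optimal sets of lines blocking all $(s+1)$-dimensional subspaces: Tur\'an's theorem over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the minimum number $T_q(v,s+1,2)$ of $2$-dimensional subspaces of $\F_q^v$ such that every $(s+1)$-dimensional subspace contains one of them, for all $s\ge4$, all $v$, and all $q$ above an absolute constant. In finite geometry terms, this is the smallest size of a set of lines blocking the projective $s$-spaces of $\operatorname{PG}(v-1,q)$. Exact values were previously known for $v\le 3s-2$. Every optimal set consists of a cone over a Desarguesian spread and further lines meeting the vertex. The proof describes the nearly optimal substructures in subspaces of dimension $2s$ and then analyses their extensions by double counting. As a consequence we obtain the exact $q$-Tur\'an density.
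\end{abstract}

\section{Introduction}

Let $q$ be a prime power and $V$ a vector space of dimension $v$ over $\F_q$. All dimensions are algebraic. A $k$-dimensional subspace is a \emph{$k$-space}, and the $1$-, $2$-, $3$- and $4$-spaces are called points, lines, planes and solids. We write $\gauss{a}{b}$ for the number of $b$-spaces in $\F_q^a$ and put $[a]=(q^a-1)/(q-1)$.

Fix an integer $s$. A set $\B$ of lines of $V$ is a \emph{blocking set} if every $(s+1)$-space contains a member of $\B$. The smallest size of a blocking set is the \emph{$q$-Tur\'an number} $T_q(v,s+1,2)$, and a blocking set of this size is \emph{optimal}. Passing to orthogonal complements shows that $T_q(v,s+1,2)$ equals the $q$-covering number $C_q(v,v-2,v-s-1)$, see~\cite{EV}. The corresponding problem for sets asks for the fewest edges in a graph without $s+1$ independent vertices, and is solved by Tur\'an's theorem~\cite{Turan}.

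For vector spaces the answer has been known only when $v$ is small compared with $s$. Beutelspacher and Ueberberg~\cite{BU} obtained the value $(q^{2(v-s)}-1)/(q^2-1)$ for $s<v\le 2s$. Eisfeld and Metsch~\cite{EM} settled $v=2s+1$. Metsch~\cite{Metsch} gave a construction for $2s<v\le 3s$ and proved it optimal for $v\le 3s-2$ and sufficiently large $q$. For larger $v$ there are the lower bounds of Sch\"onheim and de Caen type and the recursive upper bounds in~\cite{EV,Etzion}. Kov\'acs, Nagy and Szab\'o~\cite{KNS} refined the recursive constructions, mainly for $s=2$, a case that we do not consider. We know of no exact value with $s\ge3$ and $v\ge 3s-1$.

This article removes the restriction on $v$. Put
\[
\theta=\frac{q^{2s}-1}{q^2-1}
\qquad\text{and}\qquad
h(m)=[s]\sum_{1\le i<m/s}q^{m-is-1}[m-is].
\]
Thus $h(m)=0$ for $m\le s$, and $h(m)=h(m-s)+q^{m-s-1}[m-s][s]$ for $m>s$. Cones are defined in Section~\ref{sec_prelim}.

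\begin{theorem}\label{main}
There is an absolute constant $q_0$ such that the following holds for all prime powers $q\ge q_0$. Let $v=2s+m$ with $m\ge1$, and suppose that $s\ge4$, or that $s=3$ and $m\le3$. Then
\begin{equation}\label{eq_main}
T_q(v,s+1,2)=q^{2m}\theta+q^{m-1}[m][s+1]+h(m).
\end{equation}
Moreover, for every optimal blocking set $\B$ there is an $m$-space $K$ with the following properties. The lines of $\B$ disjoint from $K$ form a cone with vertex $K$. For each point $P\le K$ there is a subspace $H_P\ge P$ of codimension $s-1$ such that a line meeting $K$ exactly in $P$ belongs to $\B$ if and only if it lies in $H_P$.
\end{theorem}

Letting $m$ tend to infinity in~\eqref{eq_main} gives the $q$-Tur\'an density.

\begin{corollary}
For $s\ge4$ and $q\ge q_0$ we have
\[
\lim_{v\to\infty}\frac{T_q(v,s+1,2)}{\gauss{v}{2}}
=\frac{1}{q^{4s}}\left(q(q-1)(q^{2s}-1)+(q+1)(q^{s+1}-1)+\frac{q+1}{q^s+1}\right).
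\]
\end{corollary}

The upper bound in~\eqref{eq_main} comes from iterating Metsch's construction, in the spirit of~\cite{KNS}. Our contribution is the lower bound together with the structure of the optimal sets. We have not computed $q_0$, and one may ask whether~\eqref{eq_main} holds for all $q$ when $s\ge4$. For $s=3$ the formula fails at $v=10$, as we show at the end of the paper, and the range $s=3$, $v\ge10$ remains open.

Our strategy is taken from the proof of $A_2(8,6;4)=257$ by Heinlein, Honold, Kiermaier, Kurz and Wassermann~\cite{HHKKW}. There, averaging forces a large subspace code to contain a nearly optimal partial spread. These substructures are classified, enlarged by the codewords through a point, and shown to admit only the expected completions. We apply this plan to a covering problem, with counting inequalities in place of integer linear programs. No computer is used.

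Section~\ref{sec_prelim} contains the construction and some elementary tools, and Section~\ref{sec_outline} outlines the proof. The substructures are studied in Section~\ref{sec_sub}. Section~\ref{sec_col} solves the optimization problem that remains inside the vertex. Theorem~\ref{main} is proved in Section~\ref{sec_proof}.

\section{Preliminaries}\label{sec_prelim}

From now on $s\ge3$, $v=2s+m$ with $m\ge1$, and $Q=q^{v-s-1}$. We assume that $q$ is large. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $q\to\infty$ and are uniform in all dimensions, including $s$ and $v$. \emph{Almost all} means all but a fraction $o(1)$. Random choices are uniform. Subspaces are identified with their point sets, and are \emph{disjoint} if they share no point. For a subspace $X$, the set of lines of $\B$ in $X$ is $\B_X$, and $X$ is \emph{free} if $\B_X=\emptyset$.

We have $\gauss{a}{b}=(1+O(1/q))q^{b(a-b)}$. The probability that a random $a$-space of $\F_q^n$ contains a given $b$-space is
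\begin{equation}\label{eq_prob}
\gauss{a}{b}\big/\gauss{n}{b}\le q^{-b(n-a)},
\end{equation}
and for $b\le a$ the two sides agree up to a factor $1+O(1/q)$. Most estimates below are union bounds based on~\eqref{eq_prob}, applied in a suitable quotient space.

A \emph{spread} of a space is a partition of its points into lines. If a $2s$-space carries the structure of an $\F_{q^2}$-vector space, then its $\theta$ one-dimensional $\F_{q^2}$-subspaces form a \emph{Desarguesian} spread. Such a spread is a blocking set: for an $(s+1)$-space $\pi$ and $\alpha\in\F_{q^2}\setminus\F_q$ there is a vector $x\neq0$ with $x,\alpha x\in\pi$.

Let $K\le V$. A line $\ell$ disjoint from $K$ is a \emph{lift} of the line $(\ell+K)/K$ of $V/K$. Each line of $V/K$ has $q^{2\dim K}$ lifts. If $\dim K=m$, then a \emph{cone with vertex $K$} is the set $\C$ of all lifts of the members of a Desarguesian spread of $V/K$. It has $q^{2m}\theta=(1+o(1))Q^2$ lines, and each point outside $K$ is on $q^m$ of them.

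\begin{lemma}\label{lem_constr}
The right hand side of~\eqref{eq_main} is an upper bound for $T_q(v,s+1,2)$. In particular, $T_q(v,s+1,2)\le q^{2m}\theta+O(Q^2q^{-s})$.
\end{lemma}
\begin{proof}
Let $K=K_1>K_2>\dots>K_{r+1}=0$ be a chain with $\dim K=m$ and $\dim K_i/K_{i+1}=s$ for $i<r$, where $\dim K_r\le s$. Choose $M\ge K$ of codimension $s$ in $V$ and injective linear maps $\iota_i\colon K_i/K_{i+1}\to V/M$. For a point $P$ of $K_i\setminus K_{i+1}$ define $H_P\ge M$ by $H_P/M=\iota_i(P+K_{i+1})$. We take a cone with vertex $K$, for each point $P\le K$ the $q^{m-1}[s+1]$ lines through $P$ in $H_P$ that are not in $K$, and the $h(m)$ lines that lie in some $K_i$ and meet $K_{i+1}$ in exactly one point.

Let $\pi$ be an $(s+1)$-space and $A=\pi\cap K$. If $A=0$, then $\pi$ contains a line of the cone. Otherwise let $i$ be maximal with $A\le K_i$. If $A$ meets $K_{i+1}$, then $A$ contains a line of the third kind. If not, then the union of the $H_P$ with $P\le A$ is a subspace of codimension $s-\dim A$. It meets $\pi$ in dimension at least $\dim A+1$, so $\pi$ contains a line of the second kind. The last assertion follows from $h(m)\le\gauss{m}{2}$.
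\end{proof}

\begin{lemma}\label{lem_degree}
Each point is on at most $[v-s]$ lines of an optimal blocking set.
\end{lemma}
\begin{proof}
Put $T'=T_q(v-1,s+1,2)$ and let $P$ be a point. The lifts of an optimal blocking set of $V/P$, together with the lines through $P$ in a subspace of codimension $s-1$ containing $P$, form a blocking set of size $q^2T'+[v-s]$. On the other hand, each of the $q^{v-1}$ hyperplanes missing $P$ contains at least $T'$ lines of any blocking set, and a line missing $P$ lies in $q^{v-3}$ of them. So every blocking set has at least $q^2T'$ lines missing $P$.
\end{proof}

A \emph{pencil} of subspaces of codimension $r$ consists of the $q+1$ subspaces strictly between a subspace of codimension $r+1$ and one of codimension $r-1$ containing it.

\begin{lemma}\label{lem_cover}
If hyperplanes $H_0,\dots,H_q$ of $\F_q^n$, $n\ge3$, are not the distinct members of a pencil, then a fraction at least $1/(4q)$ of the points lies in none of them.
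\end{lemma}
\begin{proof}
We have $[n]=[n-1]+q\cdot q^{n-2}$, and each hyperplane after the first covers at most $q^{n-2}$ new points. So a repetition leaves at least $q^{n-2}$ points uncovered. If the $H_i$ are distinct, then $H_0$ determines at least two pencils with the others. We may therefore assume that at least $q/2$ of the $H_i$ do not contain $H_0\cap H_1$. Each of these has only $q^{n-2}-q^{n-3}$ points outside $H_0\cup H_1$. Hence at least $q^{n-2}/2$ points are uncovered.
\end{proof}

The next lemma is well known, see Fournier~\cite{Fournier} and also the linearity test of~\cite{BLR}. We include its short proof.

\begin{lemma}\label{lem_group}
Let $A$ be a nonempty subset of a finite abelian group such that $a-b\in A$ for almost all $(a,b)\in A^2$. Then there is a unique subgroup $R$ with $\#(A\triangle R)=o(\#A)$.
\end{lemma}
\begin{proof}
Put $r(x)=\#(A\cap(A+x))/\#A$. The mean of $r$ on $A$ is $1-\varepsilon^2$ with $0\le\varepsilon=o(1)$. Hence $A_0=\{a\in A\mid r(a)\ge1-\varepsilon\}$ has at least $(1-\varepsilon)\#A$ elements. The function $1-r$ is even and subadditive. If $r(x)>2\varepsilon$, then $x\in A_0-A_0$, and so $r(x)\ge1-2\varepsilon$. It follows that $R=\{x\mid r(x)\ge1-2\varepsilon\}$ is a subgroup containing $A_0$. Since $\sum_xr(x)=\#A$, we have $\#R\le\#A/(1-2\varepsilon)$. Two subgroups that each share more than half of their elements with the other are equal, which gives uniqueness.
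\end{proof}

We also need a robust form of the theorem of Bose and Burton~\cite{BB}.

\begin{lemma}\label{lem_BB}
Let $t\ge1$, $r\ge2$, and let $Z$ be a set of points of $\F_q^{t+r}$ that meets all but a fraction $\omega$ of the $r$-spaces.
\begin{enumerate}
\item[(a)] If $r=2$, then $\#Z\ge(1-2\omega)[t+1]$.
\item[(b)] If $\omega=O(q^{-2})$ and $\#Z\le(1+O(q^{-2}))[t+1]$, then there is a $(t+1)$-space $H$ with $\#(Z\triangle H)=o(q^t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume $\#Z\le[t+2]/2$. Then some point outside $Z$ is on at most $2\omega[t+1]$ lines missing $Z$. Each other line through it contains a point of $Z$.

(b) Let $k=\#(Z\cap\pi)$ for a random $r$-space $\pi$. We have $\Ex k=\#Z\cdot[r]/[t+r]\ge1-\omega$, so $\#Z=(1+O(1/q))q^t$. Moreover,
\[
\Ex\max\{k-1,0\}=\Ex k-1+\omega\le q^{-1}+O(q^{-2}),\qquad \Ex\,k(k-1)=1+O(1/q).
\]
The Cauchy--Schwarz inequality now yields $\Ex\,k^2(k-1)\big/\Ex\,k(k-1)\ge q-O(1)$. This ratio is the mean of $k$ when we first choose two distinct random points of $Z$ and then a random $\pi$ through both. The points of $Z$ off their joining line contribute at most $\#Z\cdot q^{-t}=O(1)$. So the joining line contains on average $q-O(1)$ points of $Z$. Thus Lemma~\ref{lem_group} applies to the set of nonzero vectors representing $Z$. By uniqueness, the resulting subgroup is invariant under scalars, and its size shows that it is a $(t+1)$-space.
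\end{proof}

\section{General outline of the proof of Theorem~\ref{main}}\label{sec_outline}

Let $\B$ be optimal. By Lemma~\ref{lem_constr} and averaging, almost every $2s$-space contains only slightly more than $\theta$ lines of $\B$. In such a subspace, almost every solid spanned by two of the lines is partitioned by lines of $\B$.

In the first phase we glue these substructures. This produces a field of order $q^2$ and a cone $\C$ containing almost all of $\B$. In the second phase we show that omitting lines of $\C$ costs far more than it saves.

In the third phase we consider the lines through a point $P$ of the vertex $K$. They essentially fill a subspace $H_P$ of codimension $s-1$, and again omissions do not pay. This accounts for the first two terms of~\eqref{eq_main}.

In the last phase we view $P\mapsto H_P$ as a colouring of $K$. The lines of $K$ on which this colouring degenerates have to be paid for, and there are at least $h(m)$ of them.

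\section{Substructures of optimal blocking sets}\label{sec_sub}

We use one earlier result on $q$-Tur\'an numbers.

\begin{theorem}[\cite{EM}]\label{thm_EM}
For all $q$ and all $r\ge2$ we have $T_q(2r+1,r+1,2)\ge\frac{q^{2r+2}-q^2}{q^2-1}+[r+1]$.
\end{theorem}

Let $\B$ be an optimal blocking set of $V$ and $W$ a $2s$-space. If some point $x$ of $W$ is on no line of $\B_W$, then every $s$-space of $W/x$ contains the image of a line of $\B_W$. Theorem~\ref{thm_EM} with $r=s-1$ then gives $\#\B_W\ge\theta+[s]-1$. If every point of $W$ is covered, then $\#\B_W\ge[2s]/(q+1)=\theta$. So $\#\B_W\ge\theta$ in both cases.

We call $W$ \emph{good} if $\#\B_W\le\theta+q^{s-3/2}$. In a good $W$, the number $d(x)$ of lines of $\B_W$ through a point $x$ is always positive. For $X\le W$ put $e(X)=\sum_{x\in X}(d(x)-1)$. Then
\[
e(W)=(q+1)(\#\B_W-\theta)=O(q^{s-1/2}).
\]

\begin{lemma}\label{lem_solid}
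Let $W$ be good and $S\le W$ a solid with $\#\B_S\ge2$ and $e(S)<q-1$. Then $\B_S$ is a spread of $S$.
\end{lemma}
\begin{proof}
Put $b=\#\B_S$ and suppose that $\rho\le S$ is a free plane. We extend $\rho$ greedily to a free $s$-space $\pi\le W$ with $e(\pi)=e(\rho)$. Given a free $j$-space $X\ge\rho$ with $j<s$ and $e(X)=e(\rho)$, there are $[2s-j]\ge[s+1]$ subspaces of $W$ of dimension $j+1$ through $X$. At most $[j]+e(X)$ of them contain a line of $\B$, since such a line meets $X$. At most $e(W)$ of them contain a new point with $d>1$. So the extension is possible.

Exactly $[s]+e(\rho)$ lines of $\B_W$ meet $\pi$. Each of the $[s]$ subspaces of $W$ of dimension $s+1$ through $\pi$ contains one of them, and $\pi+S$ contains at least $b$. Hence
\begin{equation}\label{eq_free}
e(\rho)\ge b-1\quad\text{for every free plane }\rho\le S.
\end{equation}
There are at least $(q+1)(q^2+1-b)$ free planes in $S$, and each point of $S$ is in $[3]$ planes of $S$. If $b\le q^2$, then summing~\eqref{eq_free} gives $(q+1)(q^2-1)\le[3]e(S)$, which contradicts $e(S)<q-1$. So $b\ge q^2+1$, and by~\eqref{eq_free} there is no free plane in $S$. From $b(q+1)\le[4]+e(S)$ we get $b=q^2+1$. Thus each plane of $S$ contains exactly one line of $\B$, and these lines are pairwise disjoint.
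\end{proof}

We call a pair $(a,b)\in\B^2$ \emph{closed} if $a+b$ is a solid and $\B_{a+b}$ is a spread of it.

\begin{lemma}\label{lem_triples}
Let $\B$ be an optimal blocking set.
\begin{enumerate}
\item[(a)] We have $\#\B=(1+o(1))Q^2$.
\item[(b)] For almost all $(a,b,c)\in\B^3$, the pair $(a,b)$ is closed, $a+b+c$ has dimension $6$, and $a$ meets no other line of $\B_{a+b+c}$.
\item[(c)] Every hyperplane of $V$ contains only $o(Q^2)$ lines of $\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq_prob} and Lemma~\ref{lem_constr}, a random $2s$-space $W$ satisfies
\[
\theta\le\Ex\,\#\B_W\le q^{-2m}\#\B\le\theta+O(q^{s-2}).
\]
This proves (a). Since $\#\B_W\ge\theta$ always holds, it also shows that almost all $W$ are good.

Let $W$ be good, and call a line of $\B_W$ \emph{clean} if it meets no other line of $\B_W$. At most $2e(W)=o(\theta)$ lines are not clean. Let $a$ be clean. Each plane through $a$ meets at most $q^2$ other clean lines, so $\sum_b e(a+b)\le q^2e(W)$, where $b$ runs over the clean lines other than $a$. Hence only $O(q^{s+1/2})=o(\theta)$ of them have $e(a+b)\ge q-1$. By Lemma~\ref{lem_solid}, the others form closed pairs with $a$. Finally, at most $[4]=o(\theta)$ clean lines meet a given solid. So $W$ contains $(1-o(1))\theta^3$ triples with the properties in (b). Each such triple lies in a fraction at most $q^{-6m}$ of all $2s$-spaces. Their total number is therefore at least $(1-o(1))q^{6m}\theta^3$, which proves (b).

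Given a hyperplane $V_1$, almost every $W$ is good and not contained in $V_1$. Such a $W$ has at most $[2s-1]/(q+1)=o(\theta)$ clean lines in $V_1$. Averaging as before, at least $(1-o(1))q^{2m}\theta$ lines of $\B$ are not in $V_1$.
\end{proof}

\section{Colourings of the vertex}\label{sec_col}

The two lemmas of this section do not involve $\B$. The first will supply the main hypothesis of the second.

\begin{lemma}\label{lem_pencil}
Let $r\ge2$ and let $H_0,\dots,H_q$ be subspaces of codimension $r$ in a space $U$ of dimension at least $r+2$. If all but a fraction $O(q^{-2})$ of the $r$-spaces of $U$ meet some $H_i$, then the $H_i$ are the distinct members of a pencil.
\end{lemma}
\begin{proof}
Pass to the dual space and put $L_i=H_i^\perp$, so that $\dim L_i=r$. A random subspace $D$ of codimension $r$ misses all $L_i$ with probability $O(q^{-2})$. Choose $D$ as a random hyperplane of a random subspace $X$ of codimension $r-1$. For each $i$, the intersection $x_i=L_i\cap X$ is a point with probability $1-O(q^{-2})$. So with probability $1-O(1/q)$ all $x_i$ are points. If they are not the distinct points of a line, then $D$ misses all of them with conditional probability at least $1/(4q)$, by the dual of Lemma~\ref{lem_cover}. Hence, with probability $1-O(1/q)$, the $x_i$ are the distinct points of a line. In particular $L_0\neq L_1$.

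Put $Y=L_0+L_1$. The stabilizer of $L_0$ and $L_1$ is transitive on the points of $Y\setminus(L_0\cup L_1)$. Conditional on $x_0$ and $x_1$ being distinct points, a random third point of $x_0+x_1$ is therefore uniform on this set. It lies in one of $L_2,\dots,L_q$ with probability $1-O(1/q)$. Thus $(q-1)[r]\ge(1-O(1/q))([\dim Y]-2[r])$, which forces $\dim Y=r+1$. Similarly, whenever $x_i$ is a point it is uniform on $L_i$, and it lies in $Y$ with probability $1-O(1/q)$. So $L_i\le Y$ for all $i$.

Now $D\cap Y$ is a point with probability $1-O(q^{-2})$, and it is then uniform on $Y$. So the hyperplanes $L_i$ of $Y$ cover all but a fraction $O(q^{-2})$ of its points, and Lemma~\ref{lem_cover} completes the proof.
\end{proof}

\begin{lemma}\label{lem_colour}
Let $s\ge4$. Assign to each point $P$ of an $n$-space $K$ a subspace $H_P\le V$ of codimension $s-1$. Suppose that some lines of $K$ are declared \emph{regular}, and that the following holds.
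\begin{enumerate}
\item[(i)] If $\ell$ is regular, then the $H_P$ with $P\le\ell$ are the distinct members of a pencil.
\item[(ii)] If all lines of a plane $A$ are regular, then the $H_P$ with $P\le A$ do not lie in a common subspace of codimension $s-2$.
\end{enumerate}
Then at least $h(n)$ lines of $K$ are irregular.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n\le s$ being trivial. Let $n>s$. We may assume that at most $h(n)=O(q^{2n-s-3})$ lines are irregular, which is a fraction $O(q^{1-s})$ of all lines. Call a point \emph{heavy} if it is on at least $q^{n-2}/2$ irregular lines. There are $O(q^{n-s})$ heavy points.

\emph{Step 1: most $H_P$ contain a common subspace of codimension $s$.} A random plane contains an irregular line with probability $O(q^{3-s})=o(1)$. By Markov's inequality we can choose points $P_1,P_2,P_3$ spanning a plane $A$ with only regular lines, such that each $P_i$ is on $O(q^{n-s-1})$ irregular lines. Write $H_i=H_{P_i}$ and $M=H_1\cap H_2$.

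Call two subspaces of codimension $s-1$ adjacent if they meet in codimension $s$. A subspace adjacent to both $H_1$ and $H_2$ either contains $M$ or lies in $H_1+H_2$. If $H_3\le H_1+H_2$, then (i) puts all $H_P$ with $P\le A$ into $H_1+H_2$, contrary to (ii). So $H_1/M$, $H_2/M$, $H_3/M$ are independent points of the $s$-space $V/M$. If $P$ is joined to each $P_i$ by a regular line, then $H_P\ge M$, because otherwise $H_P$ would lie in $\bigcap_{i<j}(H_i+H_j)=M$. Therefore $E=\{P\mid H_P\not\ge M\}$ has $O(q^{n-s})$ points. By (i), a regular line with two points outside $E$ is disjoint from $E$. Hence all points of $E$ are heavy.

\emph{Step 2: linearization.} For a hyperplane $\eta\ge M$ of $V$ put $Z_\eta=\{P\notin E\mid H_P\le\eta\}$. A regular line disjoint from $E$ meets $Z_\eta$ in $1$ or $q+1$ points. The other lines form a fraction $O(q^{2-s})=O(q^{-2})$. Lemma~\ref{lem_BB}(a) gives $\#Z_\eta\ge(1-O(q^{-2}))[n-1]$. The average of $\#Z_\eta$ is at most $[n][s-1]/[s]\le(1+q^{-2})[n-1]$. So at least half of the $\eta$ satisfy $\#Z_\eta\le(1+O(q^{-2}))[n-1]$. Among them we can choose $\eta_1,\dots,\eta_s$ with intersection $M$. Write $Z_i=Z_{\eta_i}$. By Lemma~\ref{lem_BB}(b) there are hyperplanes $J_i$ of $K$ with $\#(Z_i\triangle J_i)=o(q^{n-2})$.

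Every point $P\in Z_i\triangle J_i$ is heavy. To see this we may assume $P\notin E$. At least $(1-o(1))q^{n-2}$ lines through $P$ are not in $J_i$ and contain no other point of $E\cup(Z_i\triangle J_i)$. Each of them meets $Z_i$ in $0$ or $2$ points, and so is irregular.

\emph{Step 3: counting.} Choose an $(n-s)$-space $K'\le J_1\cap\dots\cap J_s$, and let $Y$ be the set of heavy points outside $K'$. We claim that a regular line $\ell$ meeting $K'$ in exactly one point $P$ contains a point of $Y$. Suppose not. Then the other $q$ points of $\ell$ are outside $E$, and hence so is $P$. Choose $i$ with $H_P\not\le\eta_i$. Then $Z_i$ contains exactly one point of $\ell\setminus P$. But $Z_i$ and $J_i$ agree on $\ell\setminus P$, and since $P\le J_i$, the hyperplane $J_i$ contains none or all of these points. This proves the claim.

Consequently, at least $q^{n-s-1}[n-s][s]-\#Y\cdot[n-s]$ irregular lines meet $K'$ in exactly one point. Each point of $Y$ is on at least $q^{n-2}/2-[n-s]-\#Y\ge[n-s]$ irregular lines that miss $K'$ and contain no other point of $Y$. By induction, $K'$ contains at least $h(n-s)$ irregular lines. These three contributions add up to at least $h(n)$.
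\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

Let $\B$ be an optimal blocking set. The first three phases work for all $s\ge3$.

\subsection{Gluing the substructures to a cone}

We show that some cone $\C$ satisfies $\#(\B\triangle\C)=o(Q^2)$. The argument is an approximate version of the classical proof that a spread closed under taking spans is Desarguesian in dimension at least $6$, see~\cite{Segre}.

A \emph{frame} is an injective linear map $\varphi\colon\F_q^2\to V$ with $\im\varphi\in\B$. For frames $\varphi,\psi$ write $\varphi\sim\psi$ if $(\im\varphi,\im\psi)$ is closed and $\im(\varphi-\psi)\in\B$. This relation is symmetric, and $\varphi\sim\psi$ implies $\varphi\sim\varphi-\psi$.

Fix a nonzero vector $u\in\F_q^2$. If $(\im\varphi,b)$ is closed, then the frames $\psi\sim\varphi$ with image $b$ correspond to the $q^2-1$ further lines of the spread $\B_{\im\varphi+b}$. Their pairwise differences are injective, and $\psi(u)$ runs once through the nonzero vectors of $b$. Hence $A_\varphi=\{\psi\mid\psi\sim\varphi\}$ has at most $\Delta=(q^2-1)\#\B$ elements. By Lemma~\ref{lem_triples}(b), it has $(1-o(1))\Delta$ elements for almost all $\varphi$. A \emph{path} is a triple $(\psi,\varphi,\chi)$ with $\psi\sim\varphi\sim\chi$. The images of a random path are uniformly distributed on $\B^3$, up to total variation distance $o(1)$.

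\emph{Step 1: almost all paths satisfy $\psi\sim\chi$.} Let $a,b,c,b',c'$ be the images of $\varphi,\psi,\chi,\varphi-\psi,\varphi-\chi$. The path $(\varphi-\psi,\varphi,\varphi-\chi)$ is again uniformly distributed. So with probability $1-o(1)$ the space $X=a+b+c$ has dimension $6$ and the pairs $(b,c)$ and $(b',c')$ are closed. The solids $b+c$ and $b'+c'$ span $X$, so they meet in the line $\im(\psi-\chi)$.

Let $d$ be the line of the spread $\B_{b+c}$ containing the vector $z=\psi(u)-\chi(u)$. Given $\varphi,b,c$, the vectors $\psi(u)$ and $\chi(u)$ are independent and uniform among the nonzero vectors of $b$ and $c$. So $d$ is uniform on $\B_{b+c}\setminus\{b,c\}$. It follows that $(d,b,a)$ is uniform on $\B^3$ up to total variation distance $o(1)$, and this triple spans $X$. By Lemma~\ref{lem_triples}(b), with probability $1-o(1)$ the line $d$ meets no other line of $\B_X$. Then $d$ is also the line of $\B_{b'+c'}$ containing $z$. Hence $d=\im(\psi-\chi)$, that is, $\psi\sim\chi$.

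\emph{Step 2: a subgroup.} The map $(\psi,\varphi,\chi)\mapsto(\varphi,\psi,\psi-\chi)$ is an injection from the paths with $\psi\sim\chi$ into the set of all paths. Applying Step~1 to its values, we find that $\psi-\chi\in A_\varphi$ for almost all paths. By Lemma~\ref{lem_group} there is a $\delta=o(1)$ such that almost all frames $\varphi$ are \emph{typical} in the following sense: $\#A_\varphi\ge(1-\delta)\Delta$, and $\#(A_\varphi\triangle R_\varphi)\le\delta\Delta$ for a unique additive subgroup $R_\varphi$ of $\Hom(\F_q^2,V)$. For $g\in\operatorname{GL}_2(\F_q)$ we have $A_{\varphi g}=A_\varphi g$. So $\varphi g$ is typical if $\varphi$ is, and $R_{\varphi g}=R_\varphi g$.

By Step~1, almost all pairs $\varphi\sim\psi$ satisfy $\#(A_\varphi\cap A_\psi)=(1-o(1))\Delta$, and therefore $R_\varphi=R_\psi$. We can thus choose a typical $\varphi$ and a set $\Psi\subseteq A_\varphi$ of $(1-o(1))q^2$ typical frames with a common image, such that $R_\psi=R:=R_\varphi$ for all $\psi\in\Psi$. Note that $\#R=(1+o(1))\Delta$, and that almost every line of $\B$ is the image of an element of $R$.

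\emph{Step 3: a field.} Let $F$ be the ring of all $g\in\operatorname{End}(\F_q^2)$ with $Rg\subseteq R$. Fix $\psi_0\in\Psi$ and put $G=\{g\mid\psi_0g\in\Psi\}$. For $g\in G$ we have $Rg=R_{\psi_0g}=R$, so $G\subseteq F^\times$. Differences of distinct elements of $G$ are invertible. A line that is the image of one element of $R$ is the image of at least $\#F^\times$ elements of $R$. Hence $\#F^\times\le(1+o(1))q^2$.

Suppose that $F$ contains a map $n$ of rank one, say $n(x)=\lambda(x)y$ with a linear form $\lambda$. Then $G+n$ is disjoint from $G$. The map $g+n$ is singular only if $\lambda(g^{-1}y)=-1$. As the vectors $g^{-1}y$ with $g\in G$ are distinct, this happens for at most $q$ elements $g$. So $\#F^\times\ge2\#G-q$, a contradiction.

Thus $F$ is a finite division ring and hence a field. Its order is a power of the characteristic, is at least $(1-o(1))q^2$, and is at most $q^2$ because $g\mapsto gu$ is injective. So $\#F=q^2$ and $Fu=\F_q^2$. For a generator $g$ of $F^\times$, the algebra $\F_q[g]$ contains $F$ and has at most $q^2$ elements. Hence $F=\F_q[g]$ contains the scalars. Now $R$ is an $F$-vector space with $(1+o(1))q^2Q^2$ elements, so $\dim_{\F_q}R=2(v-s)$.

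\emph{Step 4: the cone.} Define $\ev\colon R\to V$ by $\psi\mapsto\psi(u)$. Then $\im\psi=\ev(\psi F)$. So almost all lines of $\B$ lie in $\ev(R)$, and $\ev$ is onto by Lemma~\ref{lem_triples}(c). Its kernel $R_0$ has dimension $2(v-s)-v=m$. Thus $R_0$ consists of all maps that kill $u$ and take values in a certain $m$-space $K$. With $g$ as above, $\Hom(\F_q^2,K)=R_0+R_0g$ is an $F$-subspace of $R$, and $\ev$ induces an isomorphism
\[
R/\Hom(\F_q^2,K)\longrightarrow V/K.
\]
This makes $V/K$ an $F$-vector space. Let $\C$ be the corresponding cone. For $\psi\in R$, either $\im\psi\le K$ or $\im\psi\in\C$. Since $K$ has only $o(Q^2)$ lines, almost all lines of $\B$ are in $\C$. Both sets have size $(1+o(1))Q^2$, so $\#(\B\triangle\C)=o(Q^2)$.

\subsection{Bounding the missing lines of the cone}

Call a line \emph{stray} if it belongs to $\B\setminus\C$ and is disjoint from $K$. Let $\nu$ be the number of stray lines and $\mu=\#(\C\setminus\B)$. We know that $\mu=o(Q^2)$.

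Let $\ell'\in\C\setminus\B$ and let $\pi$ be a random $(s+1)$-space through $\ell'$. It meets $K$ with probability at most $[m]/Q=O(q^{-s})$. Otherwise its image in $V/(K+\ell')$ is a random $(s-1)$-space of an $F$-vector space of $\F_q$-dimension $2s-2$. This image contains a one-dimensional $F$-subspace with probability $O(q^{2s-4}q^{-2(s-1)})=O(q^{-2})$. So almost all $\pi$ are disjoint from $K$ and contain no line of $\C$ except $\ell'$. Each of these contains a stray line.

Conversely, let $\ell$ be stray and $\pi$ a random $(s+1)$-space through $\ell$. A line disjoint from $\ell$ lies in $\pi$ with probability at most $Q^{-2}$. At most $(q+1)q^m$ lines of $\C$ meet $\ell$, and each lies in $\pi$ with probability at most $Q^{-1}$. So the expected number of lines of $\C\setminus\B$ in $\pi$ is at most $\mu Q^{-2}+O(q^{2-s})=o(1)$.

Counting the triples $(\ell',\ell,\pi)$ in both ways gives
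\begin{equation}\label{eq_mu}
\mu\le o(1)\cdot\nu.
\end{equation}
Hence $\#\B\ge\#\C+(1-o(1))\nu$, and Lemma~\ref{lem_constr} implies
\begin{equation}\label{eq_small}
\nu\le\#(\B\setminus\C)=O(Q^2q^{-s}).
\end{equation}

\subsection{Extending the cone at the points of its vertex}

Fix a point $P\le K$. Let $Z$ be the set of points $\ell/P$ of $V/P$, where $\ell$ is a line through $P$ that belongs to $\B$ or lies in $K$. By Lemma~\ref{lem_degree},
\[
\#Z\le[v-s]+[m-1]=(1+O(q^{-2}))[v-s].
\]
If an $s$-space $\pi/P$ misses $Z$, then $\pi\cap K=P$, and $\pi$ contains a line of $\C$ or a stray line. A random $s$-space of $V/K$ contains a spread line with probability at most $\theta q^{-2s}=O(q^{-2})$. A random $\pi$ through $P$ contains a stray line with probability at most $\nu Q^{-2}=O(q^{-s})$. So Lemma~\ref{lem_BB}(b) applies with $r=s$ and $t=v-s-1$. It gives a subspace $H_P\ge P$ of codimension $s-1$ such that $H=H_P/P$ satisfies $\#(Z\triangle H)=o(Q)$.

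Let $\mu_P=\#(H\setminus Z)$. This is the number of lines through $P$ in $H_P$ that neither lie in $K$ nor belong to $\B$. Take $z\in H\setminus Z$ and a random $s$-space $\pi/P$ through $z$. It contains a second point of $H$ with probability at most $[v-s-1]/Q=O(1/q)$, and a point of $Z\setminus H$ with probability $o(1)$. Given that $\pi\cap K=P$, the image of $\pi$ in $V/K$ is a random $s$-space through the image of $z$. This contains a spread line with probability at most $q^{-s}+\theta q^{-2s}=O(q^{-2})$.

Hence for almost all such $\pi$, the space $\pi/P$ meets $H$ only in $z$, and $\pi$ contains a stray line. These $\pi$ form a fraction $(1-o(1))/Q$ of all $(s+1)$-spaces through $P$, and different points $z$ give disjoint families. Therefore $(1-o(1))\mu_P/Q\le\nu Q^{-2}$, that is,
\begin{equation}\label{eq_muP}
\mu_P=O(\nu/Q)\qquad\text{and}\qquad\sum_{P\le K}\mu_P=O(q^{-s}\nu).
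\end{equation}
There are $[v-s]$ lines through $P$ in $H_P$, and all but at most $\mu_P+[m-1]$ of them belong to $\B$. By Lemma~\ref{lem_degree} and~\eqref{eq_small} we conclude that
\begin{equation}\label{eq_extra}
\#\{\ell\in\B\mid P\le\ell\not\le H_P\}\le\mu_P+[m-1]=O(Qq^{-s}).
\end{equation}

Let $\gamma_P$ be the number of lines of $K$ through $P$ that are not in $H_P$. Then $q^{m-1}[s+1]+\gamma_P$ lines through $P$ lie in $H_P$ but not in $K$. Let $\xi$ be the number of lines of $\B$ that meet $K$ in exactly one point $P$ and are not in $H_P$. Sorting the lines of $\B$ by their intersection with $K$ and using~\eqref{eq_mu} and~\eqref{eq_muP}, we obtain
\begin{equation}\label{eq_count}
\#\B\ge q^{2m}\theta+q^{m-1}[m][s+1]+\Big(\#\B_K+\sum_{P\le K}\gamma_P\Big)+\frac{\nu}{2}+\xi.
\end{equation}

\subsection{Structural results for the vertex}

We show that the bracket in~\eqref{eq_count} is at least $h(m)$. This is trivial for $m\le s$, so we may assume $s\ge4$. Declare a line $\ell\le K$ regular if $\ell\notin\B$ and $\ell\le H_P$ for all points $P\le\ell$. The bracket is at least the number of irregular lines. It remains to verify the hypotheses of Lemma~\ref{lem_colour}.

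Let $A\le K$ have dimension $j\in\{2,3\}$ and only regular lines. Then $A$ is free and $A\le H_P$ for all points $P\le A$. Consider a random $(s+1)$-space $\pi\ge A$.
\begin{itemize}
\item We have $\pi\cap K=A$ with probability $1-O(q^{-s})$. In this case the image of $\pi$ in $V/K$ is a random $(s+1-j)$-space, so $\pi$ contains a line of $\C$ with probability $O(q^{-2j})$.
\item By~\eqref{eq_small}, $\pi$ contains a line of $\B\setminus\C$ disjoint from $A$ with probability $O(q^{-s})$.
\item By~\eqref{eq_extra}, $\pi$ contains a line $\ell\in\B$ with $P\le\ell\not\le H_P$ for some point $P\le A$ with probability $O(q^{j-1-s})$.
\end{itemize}
Each of these exceptional events has probability $O(q^{-2})$. Since $\B$ is a blocking set, with probability $1-O(q^{-2})$ the space $\pi/A$ meets $H_P/A$ for some point $P\le A$.

For $j=2$, Lemma~\ref{lem_pencil} with $U=V/A$ and $r=s-1$ gives (i). For $j=3$, the random $(s-2)$-space $\pi/A$ meets a fixed subspace of codimension $s-2$ only with probability $O(1/q)$, which gives (ii). So the bracket is at least $h(m)$.

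Comparing~\eqref{eq_count} with Lemma~\ref{lem_constr} proves~\eqref{eq_main} and shows that $\nu=\xi=0$. Then $\mu=0$ by~\eqref{eq_mu}, and all $\mu_P$ vanish by~\eqref{eq_muP}. This is the structure asserted in Theorem~\ref{main}.\qed

\medskip
Finally we show that the restriction on $m$ is needed for $s=3$. Let $v=10$, take a cone with a $4$-dimensional vertex $K$, a hyperplane $M\ge K$ of $V$, and an injective linear map $\iota\colon K\to(M/K)^*$. Define $H_P$ by $H_P/K=\ker\iota(P)$. Add to the cone the lines through $P$ in $H_P$ that are not in $K$, for each point $P\le K$, and a spread of $K$. For every line $A\le K$, the $H_P$ with $P\le A$ cover $M$. So solids meeting $K$ in dimension at most $2$ are blocked as in Lemma~\ref{lem_constr}, and all other solids contain a line of the spread of $K$. This blocking set has $q^2+1$ lines in $K$, whereas $h(4)=q^2+q+1$.

\end{document}
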